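\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\p}{\operatorname{\mathbb{P}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\tr}{\operatorname{\mathsf{tr}}}

\title{\bf A short analysis of EM for learning mixtures of\\ pairwise differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dhawan, Mao and Pananjady proved that the expectation-maximization (EM) algorithm, applied to noisy pairwise differences with unknown signs, converges locally at a linear rate in the $\ell_\infty$-norm, and that its limit has the optimal $\ell_2$ error, constant included. We give a short proof of both theorems at full strength. It uses an inequality for chords of $\tanh$, a telescoping identity for a stochastic matrix, and the conditional Jensen inequality. The only concentration result that we import is the matrix Chernoff bound. The argument also removes a factor $(\log N)^2$ from the noise condition for the sharp constant, where $N$ is the sample size.
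\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{EM algorithm} \citep{dempster} is the standard way to fit a mixture of linear regressions. Its finite-sample theory has been developed mostly for Gaussian covariates, where both local and global guarantees are available (see, e.g., \citealp{bwy,klusowski,kwon,luo}). Comparison data lead to a very different design, in which each covariate has just two nonzero entries.

\citet{dmp} studied the symmetric two-component mixture under this design. The data are pairs $(x_r,y_r)\in\R^d\times\R$ with
\begin{equation}\label{eq:model}
y_r=z_r\,x_r^\top\theta^*+\eps_r,\qquad x_r=e_{i_r}-e_{j_r},\qquad r=1,\dots,N,
\end{equation}
where the signs $z_r\in\{-1,1\}$ are hidden and the $\eps_r$ are Gaussian errors. Estimating $\theta^*$ thus amounts to placing $d$ points on a line from noisy distances. Their main theorem says that EM, started in an $\ell_\infty$ ball of constant radius about $\theta^*$ and run on a single sample of size $N\ge d^{1+\rho}$, converges linearly to an entrywise accurate estimator. Their second theorem says that, at low noise, this estimator has the $\ell_2$ accuracy of least squares with known signs.

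The original proof, which is the only one we know of, consists of fourteen lemmas and four propositions and imports four concentration inequalities.\footnote{Numbered results of \citet{dmp} refer to the arXiv version.} Its hardest part is a multiscale union bound for the $\ell_\infty\to\ell_\infty$ norm of the inverse sample covariance. It also includes separate concentration arguments for the two norms, a convergence analysis in two phases, and a second-order expansion of the EM operator.

\subsection{Contributions and organization}

We prove both theorems from five short lemmas and a fixed-point argument, without using any result of \citet{dmp}. There are three simplifications.

First, one scalar inequality gives a contraction estimate that holds in the $\ell_\infty$- and $\ell_2$-norms at once. Convergence is then geometric from the first iterate, and the sharp constant needs no Taylor expansion. Second, the EM step from $\theta^*$ is a conditional expectation of a Gaussian vector, so Jensen's inequality bounds its error in both norms with the right constant. Third, the $\ell_\infty$ bound on the inverse covariance follows deterministically, in a few lines, from the usual bound on its eigenvalues. No net or union bound over subsets is needed.

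Section~\ref{sec:background} sets up the problem and Section~\ref{sec:main} states the theorems. Section~\ref{sec:tech} explains the ideas and their sources. The complete proof is in Section~\ref{sec:analysis}.

\subsection{Notation}

We take $3\le d\le N$ and write $[d]=\{1,\dots,d\}$. The standard basis of $\R^d$ is $e_1,\dots,e_d$, its sum is $\bone$, and $\cH:=\{w\in\R^d:\bone^\top w=0\}$. For a matrix $A$, the spectral norm is $\|A\|_{op}$, and $\|A\|_\infty:=\max\{\|Aw\|_\infty:w\in\cH,\ \|w\|_\infty=1\}$. Limits are taken as $N\to\infty$, and $a\ll b$ means $a/b\to0$.

\section{Background and problem formulation}\label{sec:background}

\begin{assumption}\label{ass}
In \eqref{eq:model}, we have $\theta^*\in\cH$, and the pairs $(i_r,j_r)$ are drawn independently and uniformly from $\{(i,j):1\le i<j\le d\}$. The errors $\eps_r$ are i.i.d.\ $\cN(0,\sigma^2)$ with $\sigma>0$, independent of the covariates and the signs.
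\end{assumption}

\noindent
This is the setting of \citet{dmp}, where independence of the errors from the signs is implicit. Put
\[
n:=\frac{2N}{d-1},\qquad \hat\Sigma:=\frac1n\sum_{r=1}^N x_rx_r^\top .
\]
Then $n\hat\Sigma$ is the Laplacian of the comparison multigraph. In particular, $\hat\Sigma\bone=0$, the off-diagonal entries of $\hat\Sigma$ are nonpositive, and $n\hat\Sigma_{ii}$ is the number of comparisons that involve $i$. Moreover, $\E\hat\Sigma=I-\bone\bone^\top/d$, which acts as the identity on $\cH$. The EM operator $\hat Q:\cH\to\cH$ and its iterates are defined by
\begin{equation}\label{eq:em}
\bar Q(\theta):=\frac1n\sum_{r=1}^N\tanh\Big(\frac{y_r\,x_r^\top\theta}{\sigma^2}\Big)y_rx_r,\qquad
\hat Q(\theta):=\hat\Sigma^\dag\bar Q(\theta),\qquad
\theta^{(t+1)}:=\hat Q(\theta^{(t)}),
\end{equation}
where $\dag$ denotes the pseudoinverse.

\section{Main results}\label{sec:main}

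For $\beta>0$, the parameter class is
\[
\Theta(\beta):=\big\{\theta\in\cH:\ \theta_j-\theta_i\ge\beta(j-i)/d\ \text{ whenever } i<j\big\}.
\]
The first result is Theorem~1 of \citet{dmp}.

\begin{theorem}\label{thm:conv}
Given $\rho,D>0$, there are $N_0,c_1,C_2>0$, depending only on $\rho$ and $D$, with the following property. Let Assumption~\ref{ass} hold with $\theta^*\in\Theta(\beta)$, let $\theta^{(0)}\in\cH$, and suppose that
\[
N\ge\max\{d^{1+\rho},N_0\},\qquad \sigma\le c_1\beta,\qquad \|\theta^{(0)}-\theta^*\|_\infty\le c_1\beta .
\]
Set
\[
\tau:=C_2\,\sigma\sqrt{\frac dN\log N},\qquad
T:=\max\bigg\{0,\bigg\lceil\log_{4/3}\frac{\|\theta^{(0)}-\theta^*\|_\infty}{4\tau}\bigg\rceil\bigg\}.
\]
Then, with probability at least $1-N^{-D}$,
\begin{itemize}
\item $\hat Q$ has a fixed point $\hat\theta\in\cH$ with $\|\hat\theta-\theta^*\|_\infty\le4\tau$;
\item the iterates \eqref{eq:em} converge to $\hat\theta$;
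\item $\|\theta^{(T+t)}-\hat\theta\|_\infty\le8\tau/2^t$ for every $t\ge0$.
\end{itemize}
\end{theorem}

The proof, given in Section~\ref{sec:pf}, yields $c_1=10^{-5}\lceil2/\rho\rceil^{-3/2}$ and $C_2=3\sqrt{D+2}$; we have not optimized these values. It goes through Proposition~\ref{prop:conv}, which shows that the distance to $\hat\theta$ is at least halved at every step. Like its counterpart in the original paper, that proposition needs only that few coordinates of $\theta^*$ lie near any given one. Appendix~\ref{app:sample} treats samples of size $d\cdot\mathrm{polylog}(d)$.

The second result contains Theorem~2 of \citet{dmp}, where the stronger condition $\sigma\ll\beta/(\log N)^2$ is imposed.

\begin{theorem}\label{thm:sharp}
Under the hypotheses of Theorem~\ref{thm:conv}, with $\rho$ and $D$ fixed, suppose also that $\sigma\ll\beta$ and $\log N\ll d$. Then, with probability at least $1-N^{-D}$, the limit $\hat\theta$ exists and satisfies
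\[
\|\hat\theta-\theta^*\|_2^2\le(1+o(1))\,\sigma^2\,\frac{d-1}{2N}\,\tr(\hat\Sigma^\dag),
\]
where the term $o(1)$ is deterministic.
\end{theorem}

Apart from the factor $1+o(1)$, the right-hand side is the risk, given the covariates, of the least squares estimator that is told all the signs.

\section{Proof techniques}\label{sec:tech}

This section is informal, and the proofs do not depend on it. From \citet{dmp} we keep the plan of bounding $\|\hat\Sigma^\dag\|_\infty$, the increments of $\bar Q$, and the vector $\hat Q(\theta^*)-\theta^*$ separately, and then applying Banach's theorem. The division of the comparisons according to the size of $|x_r^\top\theta^*|$ is also theirs. We change the way in which each of the three bounds is obtained.

\subsection{Contraction in both norms}

The increments of $\bar Q$ have the exact form $\bar Q(\theta)-\bar Q(\theta')=A(\theta-\theta')$, where $A$ is a Laplacian whose edge weights are chord slopes of a rescaled $\tanh$. These slopes can be very large, since $\tanh(\cdot/\sigma^2)$ approaches a step function as $\sigma\to0$. However, a steep chord must have \emph{both} endpoints near the step. It is therefore enough that $\theta'$ be within $\sigma$ of $\theta^*$, while $\theta$ may range over the whole basin. The resulting estimate first produces $\hat\theta$ and then, with $\theta'=\hat\theta$, gives convergence. Since $A$ is symmetric, the bound on its row sums also bounds its spectral norm, which is what Theorem~\ref{thm:sharp} requires.

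Contraction towards a distinguished point is the framework of \citet{bwy} for population EM. Concavity of $\tanh$ on a half-line is familiar from analyses of EM for one-dimensional Gaussian mixtures, such as that in \citet{wuzhou}.

\subsection{Comparison with least squares}

At the true parameter, the E-step takes a conditional expectation under the true law, and the M-step is linear. Hence $\hat Q(\theta^*)$ is the conditional expectation of the least squares estimator with known signs, given the covariates and $|y_1|,\dots,|y_N|$. This is an instance of the missing information principle of \citet{orchard}. By the Rao--Blackwell argument \citep{blackwell}, every convex function of $\hat Q(\theta^*)-\theta^*$ has mean at most that of the same function of the Gaussian least squares error. The textbook Chernoff bound for a $\chi^2$ variable then applies unchanged.

\subsection{The inverse covariance and a random walk}

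That the inverse of a Laplacian can be controlled by the mixing time of a random walk is a known principle; see \citet{lawler} and \citet[Section~6.3]{cohen}. Related bounds in terms of expansion or the spectral gap are due to \citet{kelner} and, in the context of pairwise comparisons, \citet{han}. The latter two bounds carry a factor $\log d$, which here would make $c_1$ depend on $d$. When $N\ge d^{1+\rho}$, all nontrivial eigenvalues of a suitable walk on the comparison graph are polynomially small in $d$. The walk therefore mixes in a bounded number of steps, and the logarithm disappears. We prove what we need directly.

\subsection{Proof organization}

The table shows which steps of the original proof are replaced by each of ours.
\begin{center}
\begin{tabular}{lll}
Task & Here & \citet{dmp}\\ \hline
Comparisons of nearby coordinates & Lemma~\ref{lem:short} & Lemma 1\\
Sample covariance & Lemma~\ref{lem:cov} & Lemmas 2--7, Propositions 1--2\\
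One step from $\theta^*$ & Lemma~\ref{lem:step} & Lemmas 8--11\\
Convergence & Lemmas~\ref{lem:chord}--\ref{lem:contr}, Proposition~\ref{prop:conv} & Lemma 12, Proposition 3\\
Expansion of $\hat\theta$ & not needed & Lemmas 13--14, Proposition 4
\end{tabular}
\end{center}

\section{Analysis of the EM algorithm}\label{sec:analysis}

Dividing the responses, the parameter vectors and $\beta$ by $\sigma$, we may take $\sigma=1$. Replacing $y_r$ by $z_ry_r$ leaves \eqref{eq:em} unchanged, and the variables $z_r\eps_r$ are again i.i.d.\ standard Gaussians independent of the covariates. So we may assume that
\[
y_r=a_r+\eps_r,\qquad a_r:=x_r^\top\theta^*,\qquad \eps_r\sim\cN(0,1).
\]
Write $\cB(R):=\{\theta\in\cH:\|\theta-\theta^*\|_\infty\le R\}$. Throughout, $u\ge1$ is a confidence parameter and $L$ is a positive integer such that
\begin{equation}\label{eq:standing}
n\ge96\,d^{1/L}u,\qquad\text{that is,}\qquad \eta:=\sqrt{6u/n}\le\tfrac14\,d^{-1/(2L)}.
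\end{equation}
Both are chosen in Section~\ref{sec:pf}.

\subsection{Preliminaries}

Given $R\ge1$, call comparison $r$ \emph{short} if $|a_r|\le3R$, and \emph{long} otherwise. Let $\cS_i(R)$ be the set of short comparisons that involve $i$, and let
\[
\alpha(R):=\frac1d\max_{i\in[d]}\big|\{j\ne i:|\theta^*_i-\theta^*_j|\le3R\}\big| .
\]

\begin{lemma}\label{lem:short}
For each $R\ge1$, with probability at least $1-de^{-u}$,
\begin{equation}\label{eq:short}
\sum_{r\in\cS_i(R)}(1+\eps_r^2)\le4\big(n\alpha(R)+u\big)\qquad\text{for all } i\in[d].
\end{equation}
\end{lemma}

\begin{proof}
Fix $i$ and call the sum $W$. Each $r$ lies in $\cS_i(R)$ with probability $q\le d\alpha(R)/\binom d2=n\alpha(R)/N$, independently of the other comparisons and of the noise. Since $\E e^{(1+\eps_r^2)/4}=\sqrt2\,e^{1/4}<2$, we have $\E e^{W/4}\le(1+q)^N\le e^{n\alpha(R)}$. Apply Markov's inequality and a union bound over $i$.
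\end{proof}

\subsection{Sample covariance}

\begin{lemma}\label{lem:cov}
With probability at least $1-2de^{-u}$,
\begin{equation}\label{eq:spec}
\text{all eigenvalues of $\hat\Sigma$ on $\cH$ lie in }[1-\eta,1+\eta].
\end{equation}
Whenever \eqref{eq:spec} holds, $\|\hat\Sigma^\dag\|_\infty\le2L$.
\end{lemma}

\begin{proof}
As operators on $\cH$, the matrices $x_rx_r^\top$ are independent and positive semidefinite, have norm $2$, and have expected sum $nI$. By the matrix Chernoff bound (Lemma~\ref{lem:chernoff}), \eqref{eq:spec} fails with probability at most $2de^{-\eta^2n/6}=2de^{-u}$.

Assume \eqref{eq:spec} and let $P:=I-\hat\Sigma/(1+\eta)$. The rows of $P$ sum to one. Its entries are nonnegative, because $\hat\Sigma_{ij}\le0$ for $i\ne j$ and $\hat\Sigma_{ii}\le\|\hat\Sigma\|_{op}\le1+\eta$. So $P$ does not increase the $\ell_\infty$-norm. Also, $P$ is symmetric and its eigenvalues on $\cH$ lie in $[0,2\eta]$. For $w\in\cH$, \eqref{eq:standing} thus gives
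\[
\|P^Lw\|_\infty\le\|P^Lw\|_2\le(2\eta)^L\sqrt d\,\|w\|_\infty\le\tfrac12\|w\|_\infty .
\]
The telescoping identity
\[
w=P^Lw+\frac1{1+\eta}\sum_{j=0}^{L-1}P^j\,\hat\Sigma w
\]
now yields $\|w\|_\infty\le\frac12\|w\|_\infty+L\|\hat\Sigma w\|_\infty$, that is, $\|w\|_\infty\le2L\|\hat\Sigma w\|_\infty$.
\end{proof}

\subsection{One-step iterate from the ground truth}

\begin{lemma}\label{lem:step}
Let $\zeta:=\hat Q(\theta^*)-\theta^*$, and let $\Pi$ be a fixed orthogonal projection of rank $k\ge1$. Conditionally on any covariates that satisfy \eqref{eq:spec}, with probability at least $1-e^{-u}$,
\[
\|\Pi\zeta\|_2\le\frac{\sqrt k+\sqrt{2u}}{\sqrt{(1-\eta)n}} .
\]
\end{lemma}

\begin{proof}
With the covariates fixed, the $y_r\sim\cN(a_r,1)$ are independent. Given $|y_r|$, the two values $\pm|y_r|$ have probabilities proportional to $e^{\pm a_r|y_r|}$, so the conditional mean of $y_r$ is $|y_r|\tanh(a_r|y_r|)=y_r\tanh(a_ry_r)$. Since $\theta^*=\hat\Sigma^\dag\hat\Sigma\theta^*=\frac1n\hat\Sigma^\dag\sum_ra_rx_r$, it follows that
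\[
\zeta=\E\big[\,G\ \big|\ |y_1|,\dots,|y_N|\,\big],\qquad
G:=\frac1n\hat\Sigma^\dag\sum_{r=1}^N\eps_rx_r\sim\cN\big(0,\hat\Sigma^\dag/n\big).
\]
The covariance of $\Pi G$ has rank at most $k$ and eigenvalues at most $v:=1/((1-\eta)n)$. For $0\le\lambda<1/(2v)$, the conditional Jensen inequality therefore gives
\[
\E e^{\lambda\|\Pi\zeta\|_2^2}\le\E e^{\lambda\|\Pi G\|_2^2}\le(1-2\lambda v)^{-k/2}.
\]
Put $h:=\sqrt{2u/k}$ and choose $\lambda$ so that $1-2\lambda v=(1+h)^{-2}$. By Markov's inequality,
\[
\p\big\{\|\Pi\zeta\|_2^2>vk(1+h)^2\big\}\le(1+h)^k\,e^{-kh-kh^2/2}\le e^{-kh^2/2}=e^{-u}.\qedhere
\]
\end{proof}

\subsection{Convergence analysis}

We begin with the scalar inequality. The point of its second part is that the bound does not depend on $b$.

\begin{lemma}\label{lem:chord}
Let $y\in\R$ and $f(b):=y\tanh(yb)$. For $b\ne b'$, the slope $s:=\frac{f(b)-f(b')}{b-b'}$ is nonnegative, and
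\begin{itemize}
\item[(a)] $s\le R^{-2}$ if the interval between $b$ and $b'$ does not meet $(-R,R)$, where $R>0$;
\item[(b)] $s\le4\max\{1,(y-b')^2\}$ in all cases.
\end{itemize}
\end{lemma}

\begin{proof}
We have $0\le f'(c)=y^2/\cosh^2(yc)\le y^2/(1+y^2c^2)$. By the mean value theorem, this gives (a) and $0\le s\le y^2$. The latter proves (b) when $|y|\le2|y-b'|$.

Otherwise $|b'|>|y|/2$, and since $f$ is odd we may assume $b'>0$ when bounding $s$. If $b\ge0$, then $s\le f(b')/b'\le|y|/b'$, because $f$ is concave on $[0,\infty)$ and $f(0)=0$. If $b<0$, then $s\le2|y|/b'$, because $|f|\le|y|$. In both cases $s\le4$.
\end{proof}

\begin{lemma}\label{lem:contr}
Let $R\ge1$, and suppose that \eqref{eq:short} and \eqref{eq:spec} hold. Then, for all $\theta\in\cB(R)$, $\theta'\in\cB(1)$ and $p\in\{2,\infty\}$,
\[
\|\bar Q(\theta)-\bar Q(\theta')\|_p\le\kappa(R)\,\|\theta-\theta'\|_p,\qquad
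\kappa(R):=\frac4{R^2}+160\Big(\alpha(R)+\frac un\Big).
\]
\end{lemma}

\begin{proof}
Let $s_r$ be the slope in Lemma~\ref{lem:chord} for $y=y_r$, $b=x_r^\top\theta$ and $b'=x_r^\top\theta'$, with $s_r:=0$ if $b=b'$. Then
\[
\bar Q(\theta)-\bar Q(\theta')=A(\theta-\theta'),\qquad A:=\frac1n\sum_{r=1}^Ns_r\,x_rx_r^\top .
\]
Note that $|b-a_r|\le2R$ and $|b'-a_r|\le2\le2R$. If $r$ is long, part (a) gives $s_r\le R^{-2}$. If $r$ is short, part (b) gives $s_r\le4(|\eps_r|+2)^2\le20(1+\eps_r^2)$. The index $i$ is involved in $n\hat\Sigma_{ii}\le2n$ comparisons, so by \eqref{eq:short},
\[
\sum_{j=1}^d|A_{ij}|=\frac2n\sum_{r:\,i\in\{i_r,j_r\}}s_r
\le\frac2n\Big(\frac{2n}{R^2}+80\big(n\alpha(R)+u\big)\Big)=\kappa(R).
\]
Thus $\|Aw\|_\infty\le\kappa(R)\|w\|_\infty$ for all $w\in\R^d$. In particular, every eigenvalue of $A$ has modulus at most $\kappa(R)$. As $A$ is symmetric, $\|A\|_{op}\le\kappa(R)$ as well.
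\end{proof}

\begin{proposition}\label{prop:conv}
Suppose that \eqref{eq:standing} holds and that $R\ge2$ satisfies $\kappa(R)\le1/(4L)$. With probability at least $1-4de^{-u}$, \eqref{eq:spec} holds and $\hat Q$ has a fixed point $\hat\theta\in\cB(1)$ such that $\|\hat\theta-\theta^*\|_\infty\le6\sqrt{u/n}$ and
\[
\|\theta^{(t)}-\hat\theta\|_\infty\le2^{-t}\,\|\theta^{(0)}-\hat\theta\|_\infty
\qquad\text{for all }\theta^{(0)}\in\cB(R-2)\text{ and } t\ge0 .
\]
\end{proposition}

\begin{proof}
Apply Lemmas~\ref{lem:short} and~\ref{lem:cov}, and Lemma~\ref{lem:step} with $\Pi=e_ie_i^\top$ for each $i\in[d]$. Outside an event of probability at most $4de^{-u}$, we obtain \eqref{eq:short}, \eqref{eq:spec} and
\[
\|\zeta\|_\infty\le\frac{1+\sqrt{2u}}{\sqrt{3n/4}}\le3\sqrt{u/n}\le\frac12 .
\]
Since $\|\hat\Sigma^\dag\|_\infty\le2L$ and $\bar Q$ takes values in $\cH$, Lemma~\ref{lem:contr} gives
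\begin{equation}\label{eq:half}
\|\hat Q(\theta)-\hat Q(\theta')\|_\infty\le\tfrac12\|\theta-\theta'\|_\infty
\qquad\text{for all }\theta\in\cB(R),\ \theta'\in\cB(1).
\end{equation}
Taking $\theta'=\theta^*$ shows that $\|\hat Q(\theta)-\theta^*\|_\infty\le\frac12\|\theta-\theta^*\|_\infty+\|\zeta\|_\infty$. Hence $\hat Q$ is a contraction of $\cB(1)$ into itself. By Banach's theorem it has a fixed point $\hat\theta$ there, and the same inequality gives $\|\hat\theta-\theta^*\|_\infty\le2\|\zeta\|_\infty$.

The $\ell_\infty$ ball in $\cH$ with center $\hat\theta$ and radius $R-1$ contains $\cB(R-2)$ and is contained in $\cB(R)$. By \eqref{eq:half} with $\theta'=\hat\theta$, the iterates stay in this ball, and each step at least halves their distance to $\hat\theta$.
\end{proof}

\subsection{Proof of main results}\label{sec:pf}

If $\theta^*\in\Theta(\beta)$, then $|\theta^*_i-\theta^*_j|\le3R$ forces $|i-j|\le3Rd/\beta$. So $\alpha(R)\le6R/\beta$, and
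\begin{equation}\label{eq:kappa}
\kappa(R)\le\frac4{R^2}+\frac{960R}{\beta}+\frac{160u}{n}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Take
\[
L:=\lceil2/\rho\rceil,\quad u:=(D+2)\log N,\quad R:=\frac{\beta}{10^4L},\quad
c_1:=\frac1{10^5L^{3/2}},\quad C_2:=3\sqrt{D+2}.
\]
As $N\ge d^{1+\rho}$, we have $n/d^{1/L}\ge N/d^{1+\rho/2}\ge N^{\rho/(2+2\rho)}$. For a large enough $N_0=N_0(\rho,D)\ge6$, it follows that
\begin{equation}\label{eq:n}
n\ge1600\,L\,d^{1/L}u,
\end{equation}
which implies \eqref{eq:standing}. The condition $1=\sigma\le c_1\beta$ means that $R\ge10\sqrt L$. By \eqref{eq:kappa} and \eqref{eq:n},
\[
\kappa(R)\le\frac{0.04+0.096+0.1}{L}\le\frac1{4L}.
\]
Moreover, $\|\theta^{(0)}-\theta^*\|_\infty\le R/10\le R-2$. Proposition~\ref{prop:conv} therefore applies, with failure probability at most $4dN^{-D-2}\le N^{-D}$. It gives convergence to a fixed point with $\|\hat\theta-\theta^*\|_\infty\le6\sqrt{u/n}\le2\tau$. Finally, $2^{-T}\|\theta^{(0)}-\theta^*\|_\infty\le4\tau$ by the definition of $T$, so
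\[
\|\theta^{(T+t)}-\hat\theta\|_\infty\le2^{-T-t}\big(\|\theta^{(0)}-\theta^*\|_\infty+2\tau\big)\le6\tau/2^t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Keep the parameters and the event of the preceding proof. In addition, apply Lemma~\ref{lem:short} with radius $\sqrt\beta$, and Lemma~\ref{lem:step} with the projection onto $\cH$. The total failure probability is at most $(5d+1)e^{-u}\le N^{-D}$. We have $\hat\theta\in\cB(1)$, $\|\hat\Sigma^\dag\|_{op}\le2$, and $\hat\theta-\theta^*=\hat\Sigma^\dag\big(\bar Q(\hat\theta)-\bar Q(\theta^*)\big)+\zeta$. Hence Lemma~\ref{lem:contr} with $p=2$ gives
\[
\|\hat\theta-\theta^*\|_2\le2\kappa\big(\sqrt\beta\big)\,\|\hat\theta-\theta^*\|_2+\frac{\sqrt{d-1}+\sqrt{2u}}{\sqrt{(1-\eta)n}} .
\]
In our normalization, the hypotheses give $\beta\to\infty$, $u/d\to0$ and $u/n\to0$. So $\eta\to0$, and $\kappa(\sqrt\beta)\to0$ by \eqref{eq:kappa}. Rearranging, we get $\|\hat\theta-\theta^*\|_2^2\le(1+o(1))(d-1)/n$. This is the claim, since $d-1\le(1+\eta)\tr(\hat\Sigma^\dag)$ by \eqref{eq:spec}, and $1/n=(d-1)/(2N)$.
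\end{proof}

\appendix

\section{Probability tools}

\begin{lemma}[Matrix Chernoff; {\citealp[Theorem~1.1]{tropp12}}]\label{lem:chernoff}
Let $X_1,\dots,X_N$ be independent random positive semidefinite operators on an $m$-dimensional Euclidean space, with $\|X_r\|_{op}\le K$ and $\sum_r\E X_r=\mu I$. Then, for $0\le\eta\le1$,
\[
\p\bigg\{\Big\|\sum_{r=1}^NX_r-\mu I\Big\|_{op}\ge\eta\mu\bigg\}\le2m\exp\Big(-\frac{\eta^2\mu}{3K}\Big).
\]
\end{lemma}

\noindent
This form is obtained by adding Tropp's two tail bounds and using $e^{\pm\eta}/(1\pm\eta)^{1\pm\eta}\le e^{-\eta^2/3}$. Its application to the Laplacian of a random graph is standard; see \citet[Section~5.3]{tropp15}.

\section{Improved sample complexity}\label{app:sample}

The proof of Theorem~\ref{thm:conv} works for any positive integer $L$, provided that \eqref{eq:n} holds, $\sigma\le10^{-5}\beta/L^{3/2}$, and $\|\theta^{(0)}-\theta^*\|_\infty\le10^{-5}\beta/L$. Take $L=\lceil\log d\rceil$, so that $d^{1/L}\le e$. Then \eqref{eq:n} holds once $N/\log N$ exceeds a multiple of $d\log d$ that depends only on $D$. Consequently, for suitable $C=C(D)$ and an absolute $c>0$, the conclusions of Theorem~\ref{thm:conv} hold when
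\[
N\ge Cd(\log d)^2,\qquad \sigma\le\frac{c\beta}{(\log d)^{3/2}},\qquad \|\theta^{(0)}-\theta^*\|_\infty\le\frac{c\beta}{\log d}.
\]
In Appendix~B of \citet{dmp}, the corresponding three powers of $\log d$ are an unspecified constant, $5/2$ and $3$.

\end{document}
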